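\documentclass[11pt]{article}
\usepackage{hyperref}
\usepackage{times}
\usepackage{mathpazo}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\PPA}{\mathsf{PPA}}
\newcommand{\PPAD}{\mathsf{PPAD}}
\newcommand{\TFNP}{\mathsf{TFNP}}
\newcommand{\FISC}{\textsc{Fair-IS-Cycle}}
\newcommand{\FSplitC}{\textsc{Fair-Split-Cycle}}
\newcommand{\ON}{\textsc{Ordered-Necklace}}
\newcommand{\Tucker}{\textsc{2D-Tucker}}
\newcommand{\df}{\mathrm{def}}
\newcommand{\NOT}{\mathrm{NOT}}
\newcommand{\OR}{\mathrm{OR}}
\newcommand{\sgn}{\mathrm{sign}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{{\bf Finding Fair Independent Sets in Cycles with Small Parts}}
\author{Claude}
\date{Autonomous unpublished manuscript}
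\maketitle

\begin{abstract}
For every partition $V_1,\ldots,V_m$ of the vertices of a cycle, some independent set contains at least $\frac12 \cdot |V_i|-1$ vertices of each $V_i$. Haviv proved that finding such a set is $\PPA$-complete, using partitions in which a single part holds half of the vertices.
We prove that the problem is $\PPA$-complete already when every part has exactly $15$ vertices, and likewise for each larger odd size. It follows that the problem stays $\PPA$-complete when $\frac12$ is replaced by any constant in $(\frac{7}{15},\frac12]$.
In the other direction, we prove that the problem lies in $\PPAD$ when no part has more than $4$ vertices. In particular, the task of finding a maximum independent set in a `cycle plus triangles' graph lies in $\PPAD$, and is not $\PPA$-complete unless $\PPA=\PPAD$.
\end{abstract}

\section{Introduction}

Take a cycle of length $3m$, split its vertices into $m$ triples, and place a triangle on each triple. Du, Hsu, and Hwang~\cite{DHH93} conjectured that the resulting graph always has an independent set of size $m$. This `cycle plus triangles' conjecture was proved by Fleischner and Stiebitz~\cite{FS92}, who showed that the graph is even $3$-choosable, and an elementary proof of $3$-colorability was found by Sachs~\cite{Sachs93}. No efficient way of finding the independent set is known, although the question has been raised repeatedly (see, e.g.,~\cite{FS97,AABCKLZ17,Haviv23}).

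Aharoni, Alon, Berger, Chudnovsky, Kotlar, Loebl, and Ziv extended the existence statement from triples to parts of arbitrary sizes. Their proof uses the chromatic number of Schrijver graphs, and thus rests on the Borsuk--Ulam theorem.

\begin{theorem}[\cite{AABCKLZ17}]\label{thm:exist}
For every cycle $G$ and every partition $V_1,\ldots,V_m$ of its vertex set, $G$ has an independent set $S$ with $|S \cap V_i| \geq \frac12 \cdot |V_i|-1$ for all $i \in [m]$.
\end{theorem}
\noindent
Alishahi and Meunier~\cite{AM17} showed that if the length of the cycle has the same parity as $m$, then there are two disjoint such sets whose union misses exactly one vertex of every part.

Statements of this kind give rise to total search problems, that is, to problems in the class $\TFNP$. Papadimitriou~\cite{Papa94} proposed to classify these problems by the argument that guarantees a solution. His class $\PPA$ is based on the fact that the number of odd-degree vertices in a graph is even. Its subclass $\PPAD$ is based on the directed version of this fact, and the inclusion is widely believed to be strict. Roughly speaking, $\PPAD$ corresponds to Brouwer's fixed point theorem and $\PPA$ to the Borsuk--Ulam theorem. Aisenberg, Bonet, and Buss~\cite{ABB20} proved that the two-dimensional Tucker lemma gives a $\PPA$-complete problem. Building on this, Filos-Ratsikas and Goldberg~\cite{FG18,FG19} proved the $\PPA$-completeness of Consensus Halving and Necklace Splitting. The proof was simplified in~\cite{FHSZ20}, and was extended to constant precision by Deligkas, Fearnley, Hollender, and Melissourgos~\cite{DFHM22}.

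Haviv~\cite{Haviv22} reduced Consensus Halving to the search problems associated with the results of~\cite{AABCKLZ17} and~\cite{AM17}, and showed that both are $\PPA$-complete. He asked for the complexity of the first problem on partitions into triples. His reduction does not address this case, or any other bound on the sizes of the parts, because it puts every second vertex of the cycle in one part. The later hardness results for these problems~\cite{DFHM22,Haviv23} go through the same reduction.

\subsection{Our Contribution}

We study how the complexity of finding a fair independent set depends on the sizes of the parts. The problem is defined as follows.

\begin{definition}[Fair Independent Set in Cycle Problem~\cite{Haviv22}]\label{def:FISC}
An instance of $\FISC$ is a cycle $G$ with a partition $V_1,\ldots,V_m$ of its vertex set. A solution is an independent set $S$ of $G$ such that $|S \cap V_i| \geq \frac12 \cdot |V_i|-1$ for all $i \in [m]$. We write $\FISC_s$ for the restriction to instances in which all parts have size exactly $s$, and $\FISC_{\leq s}$ for the restriction to parts of size at most $s$.
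\end{definition}
\noindent
Our main result shows that parts of constant size already make the problem as hard as it is in general.

\begin{theorem}\label{thm:main}
For every odd integer $s \geq 15$, the $\FISC_s$ problem is $\PPA$-complete.
\end{theorem}

Hardness for small parts implies hardness of approximation. For $\eps \geq 0$, let $\eps$-$\FISC$ be the problem in which $S$ is only required to satisfy
\begin{equation}\label{eq:approx}
|S \cap V_i| \geq (\tfrac12-\eps) \cdot |V_i|-1 \quad \mbox{for all } i \in [m].
\end{equation}
In the $\eps$-$\FSplitC$ problem of~\cite{Haviv22}, the length of the cycle has the same parity as $m$, and one seeks two disjoint independent sets that satisfy~\eqref{eq:approx} and together miss exactly one vertex of every part.

\begin{theorem}\label{thm:approx}
For every constant $\eps \in [0,\frac{1}{30})$, the $\eps$-$\FISC$ and $\eps$-$\FSplitC$ problems are $\PPA$-complete, even when all parts have size $15$.
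\end{theorem}
\noindent
For parts of unbounded size, $\eps$-$\FSplitC$ is known to be $\PPA$-hard in the larger range $\eps<0.1$~\cite{Haviv22,DFHM22}. That proof depends on the covering requirement, which is not relaxed. We are not aware of an earlier hardness result for $\eps$-$\FISC$ with a constant $\eps>0$.

Our last result shows that Theorem~\ref{thm:main} is unlikely to extend all the way down to triples.

\begin{theorem}\label{thm:PPAD}
The $\FISC_{\leq 4}$ problem lies in $\PPAD$.
\end{theorem}
\noindent
The $\FISC_3$ problem is exactly the task of finding an independent set of size $m$ in a cycle with $m$ given triangles. It was known to lie in $\PPA$~\cite{Haviv22}. By Theorem~\ref{thm:PPAD}, it is not $\PPA$-complete unless $\PPA=\PPAD$.

We do not decide whether $\FISC_3$ can be solved in polynomial time. Under the assumption $\PPA \neq \PPAD$, our results place the least $s$ for which $\FISC_{\leq s}$ is $\PPA$-complete between $5$ and $15$, and it would be interesting to determine it.

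\subsection{Overview of Proofs}

Theorem~\ref{thm:main} is proved through the reductions
\[ \Tucker ~\longrightarrow~ \ON ~\longrightarrow~ \FISC_s, \]
where $\ON$ is a restricted form of Necklace Splitting that we introduce.

The second reduction is given in Section~\ref{sec:FISC}. As in~\cite{Haviv22}, every bead of the necklace is represented by two adjacent vertices. The first belongs to a part that stands for the color of the bead, and the second is auxiliary. If all the auxiliary vertices form one part, then its fairness constraint bounds the number of cuts. One cannot simply break this part into small pieces, as each new piece would allow another cut. We replace it by a chain of small gadgets that adds up, color by color, the imbalance of the auxiliary vertices. A gadget of constant size can only pass on a running total that is not too negative. The definition of $\ON$ is designed to guarantee this. Every color except the first two forces a cut in a segment of its own, and this segment contains no later color.

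The first reduction is given in Section~\ref{sec:necklace}. We use the framework of~\cite{FG18,FG19,FHSZ20,DFHM22}, in which colors simulate gates, bits are interpreted relative to a local reference sign, and the computation is replicated to withstand stray cuts. In our setting the gates must form an acyclic network, and only two cuts are free. Two free cuts are also used in~\cite{FG18}, where their positions are read with exponential precision, whereas the later reductions gain robustness from many free cuts. Neither option is available to us. We read the two coordinates with constant precision only, and apply an expanding map to each of them repeatedly. The small errors allowed in each round then select the next digit of a point in an exponentially fine grid. The digits form a reflected ternary Gray code, so different readings give neighboring points (compare~\cite{Tsuiki02}). Values are stored as averages of many bits, in the spirit of von Neumann~\cite{vN56}, so that stray cuts barely affect them.

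Theorem~\ref{thm:PPAD} is proved in Section~\ref{sec:PPAD}. The existence of a solution for triples can be derived from the topological Hall theorem~\cite{AH00,Meshulam01} and the connectivity of independence complexes of paths~\cite{Kozlov99}; see~\cite{AHHS15} for applications of this method to graphs of small degree. That argument extends a map over exponentially many faces of a simplex. Our contribution is an explicit piecewise linear map that does the same job and can be evaluated in polynomial time.

\section{Fair Independent Sets with Small Parts}\label{sec:FISC}

In this section we define the $\ON$ problem and reduce it to $\FISC_s$.

\subsection{Ordered Necklaces}

A {\em necklace} is a sequence of beads $1,\ldots,n$, each having a color in $[M]$. A {\em signing} is a map $\sigma:[n] \to \{+1,-1\}$. A pair $(b,b+1)$ is a {\em cut} if $\sigma(b) \neq \sigma(b+1)$, and it is an {\em ascent} if $\sigma(b)=-1$ and $\sigma(b+1)=+1$. A cut is {\em inside} a set of beads if both of its beads belong to the set. All colors below have an odd number of beads. A signing is {\em balanced} if every color with $2r+1$ beads has exactly $r$ positive beads.

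\begin{definition}[Ordered Necklace Problem]\label{def:ON}
An instance of $\ON$ is a necklace with an odd number $M \geq 3$ of colors, presented as a concatenation $R_3 R_4 \cdots R_M R_*$ of nonempty segments, such that
\begin{enumerate}
\item the colors $1$ and $2$ have $7$ beads each, and the other colors have $11$ beads each, and
\item for $3 \leq j \leq M$, all beads of $R_j$ have colors in $[j]$, and exactly $7$ of them have color $j$.
\end{enumerate}
A solution is a balanced signing with at most $M$ cuts.
\end{definition}

\begin{lemma}\label{lem:forced}
Every balanced signing has a cut inside each of $R_3,\ldots,R_M$.
\end{lemma}

\begin{proof}
A color $j \geq 3$ has $5$ positive and $6$ negative beads, so its $7$ beads in $R_j$ cannot all have the same sign.
\end{proof}

\subsection{The Main Reduction}

We begin with the gadget. Let $X$ be a set of vertices that have not yet been assigned to a part, and let $w \geq 2$ have the same parity as $|X|$. Attaching a {\em $w$-funnel} to $X$ means adding a new path
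\[ y_1,~z_1,~y_2,~z_2,~\ldots,~z_{w-1},~y_w \]
and declaring $X \cup \{z_1,\ldots,z_{w-1}\}$ to be a part. This part has the odd size $|X|+w-1$. The set $Y=\{y_1,\ldots,y_w\}$, whose vertices are still unassigned, is the {\em output} of the funnel.

Given an independent set $S$, define the {\em deficit} of a vertex set $X$ by
\[ \df(X) = |X \setminus S|-|X \cap S|. \]
The deficit is additive on disjoint sets. A part of odd size meets its fairness constraint if and only if its deficit is at most $1$.

\begin{lemma}\label{lem:funnel}
Consider a $w$-funnel attached to $X$ with output $Y$, and suppose that its part has deficit at most $1$. If $\df(X) \geq 4-w$, then $\df(Y) \geq \df(X)$.
\end{lemma}

\begin{proof}
Suppose that $S$ contains $t$ of the vertices $z_1,\ldots,z_{w-1}$. Then $\df(X)+(w-1-2t) \leq 1$, so $2t \geq \df(X)+w-2 \geq 2$. As $t \geq 1$, these $t$ vertices have at least $t+1$ neighbors in $Y$, none of which is in $S$. Hence $\df(Y) \geq 2(t+1)-w \geq \df(X)$.
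\end{proof}

\begin{theorem}\label{thm:ON2FISC}
For every odd $s \geq 15$, the $\ON$ problem is polynomial-time reducible to $\FISC_s$.
\end{theorem}

\begin{proof}
Consider an instance of $\ON$ with $n$ beads and $M$ colors. We first build a graph $F$ and a partition of its vertices.
\begin{enumerate}
\item Create a path $u_1,v_1,u_2,v_2,\ldots,u_n,v_n$. For $j \in [M]$, let $U_j$ and $X_j$ consist of the vertices $u_b$ and $v_b$, respectively, for which bead $b$ has color $j$. Declare each $U_j$ to be a part.
\item For $j \in [M]$, attach a $5$-funnel to $X_j$, and denote its output by $Y_j$.
\item Create a set $B_0$ of two isolated vertices. Put $w_j=5$ for odd $j$ and $w_j=4$ for even $j$. For $j=1,\ldots,M$, attach a $w_j$-funnel to $B_{j-1} \cup Y_j$, and denote its output by $B_j$.
\item Declare $B_M$ to be a part.
\end{enumerate}
In Step~3, the set $B_{j-1} \cup Y_j$ has size $7$ for $j=1$, size $10$ for even $j$, and size $9$ for odd $j \geq 3$, so the parity condition of a funnel holds. Every vertex lies in exactly one part. The parts have sizes $7$ or $11$ in Step~1, $11$ or $15$ in Step~2, $11$ or $13$ in Step~3, and $5$ in Step~4.

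Next, take three disjoint copies of $F$. Add a part consisting of three new vertices $\rho_1,\rho_2,\rho_3$, and join $\rho_c$ to both vertices of $B_0$ in the $c$th copy. All parts have odd sizes not exceeding $15$. To a part of size $s'$, add both endpoints of each of $\frac{s-s'}{2}$ new disjoint edges, so that its size becomes $s$. The graph is now a disjoint union of paths, and we add edges that join them into a single cycle. This is the output of the reduction, and it can be built in polynomial time.

We now show how to use a solution $S$ of this instance. It has at least $\frac{s-1}{2}$ vertices in each part, and at most one vertex in each padding edge. So, ignoring the padding, it has at least $\frac{s'-1}{2}$ vertices in each part of size $s'$. By deleting vertices from $S$, we may assume that equality always holds. Some $\rho_c$ belongs to $S$, and from now on we consider only the $c$th copy of $F$. In this copy, every part has deficit exactly $1$, and $\df(B_0)=2$.

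Define $\sigma(b)=+1$ if $u_b \in S$, and $\sigma(b)=-1$ otherwise. Since $\df(U_j)=1$ for all $j$, this signing is balanced. It remains to bound the number of its cuts.

Let $a_j$ be the number of ascents $(b,b+1)$ in which bead $b$ has color $j$, and put $A_j=a_1+\cdots+a_j$, with $A_0=0$. For $j \geq 3$, Lemma~\ref{lem:forced} gives at least $j-2$ cuts inside the segment $R_3 \cdots R_j$, all of whose beads have colors in $[j]$. Among consecutive cuts, every second one is an ascent. Therefore,
\begin{equation}\label{eq:prefix}
A_j \geq \lfloor j/2 \rfloor-1 \quad \mbox{for all } j \in [M],
\end{equation}
where the cases $j=1,2$ are trivial.

Suppose that color $j$ has $2r+1$ beads. If $b$ is one of its $r$ positive beads, then $u_b \in S$, so $v_b \notin S$. If $b$ is the first bead of an ascent, then $b$ is negative and $u_{b+1} \in S$, so again $v_b \notin S$. Thus at least $r+a_j$ vertices of $X_j$ lie outside $S$, which gives $\df(X_j) \geq 2a_j-1 \geq -1$. By Lemma~\ref{lem:funnel} with $w=5$,
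\[ \df(Y_j) \geq 2a_j-1. \]

We claim that $\df(B_j) \geq 2+2A_j-j$ for $0 \leq j \leq M$. This holds for $j=0$. If it holds for $j-1$, then using~\eqref{eq:prefix},
\[ \df(B_{j-1} \cup Y_j) \geq 2+2A_j-j \geq 2\lfloor j/2 \rfloor-j = 4-w_j, \]
and Lemma~\ref{lem:funnel} yields the claim for $j$.

Finally, $B_M$ is a part, so $2+2A_M-M \leq 1$. The signing has $A_M$ ascents, and hence at most $2A_M+1 \leq M$ cuts. It is therefore a solution of the given instance.
\end{proof}

\section{The Ordered Necklace Problem}\label{sec:necklace}

The goal of this section is the following theorem.

\begin{theorem}\label{thm:ONhard}
The $\ON$ problem is $\PPA$-hard.
\end{theorem}

\subsection{Tucker's Lemma}

In the $\Tucker$ problem, a Boolean circuit assigns labels from $\{\pm1,\pm2\}$ to the points of a grid $[m] \times [m]$, with $m$ given in binary, so that antipodal boundary points get opposite labels. The goal is to find two points at $\ell_\infty$-distance at most $1$ with opposite labels.

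\begin{theorem}[\cite{ABB20}]\label{thm:Tucker}
The $\Tucker$ problem is $\PPA$-complete.
\end{theorem}

Put $H_N=(3^N-1)/2$. We may assume that an instance is a circuit for a function
\begin{equation}\label{eq:lambda}
\lambda=(\lambda_1,\lambda_2):\{-H_N,\ldots,H_N\}^2 \to \{+1,-1\}^2
\end{equation}
with $\lambda(-p)=-\lambda(p)$ for all boundary points $p$, where $N$ is given in unary. Indeed, rename the labels $\pm1$ and $\pm2$ as $\pm(1,1)$ and $\pm(1,-1)$, translate the original grid so that its center is the origin, and take the least $N$ with $H_N \geq m$. Give $p$ the label of the original grid point $\psi(p)$ nearest to $\frac{m-1}{2H_N} \cdot p$. Ties are rounded up if $p$ is lexicographically nonnegative, and down otherwise. Then $\psi$ maps the boundary to the boundary, satisfies $\psi(-p)=-\psi(p)$ for $p \neq 0$, and maps points at distance at most $1$ to points at distance at most $1$.

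\subsection{Simulating Circuits}

A {\em network} consists of an ordered nonempty list of {\em sources}, of {\em gates} numbered $3,\ldots,M$ with $M$ odd, and of two {\em tests} numbered $1$ and $2$. Sources and gates are called {\em nodes}. Each gate has a {\em type} $t \in \{0,1,2,3\}$ and four inputs, and each test has seven inputs. An input of a gate or test is a source or a gate with a larger number, and repetitions are allowed.

A network defines an instance of $\ON$, as follows. The {\em block} of a node has one bead of color $j$ for each occurrence of the node among the inputs of $j$, where beads of the same color are consecutive. These are the {\em input beads} of $j$. For a gate $j$ of type $t$, the segment $R_j$ consists of seven {\em own beads} of color $j$, with the block of $j$ inserted after the $q_j$th of them, where
\[ q_j=5-t \mbox{~~if $j$ is even}, \qquad q_j=t+2 \mbox{~~if $j$ is odd}. \]
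The segment $R_*$ is the concatenation of the blocks of the sources, and it will be nonempty in our network. The conditions of Definition~\ref{def:ON} are then satisfied.

Fix a solution $\sigma$ of this instance. Let $1+f_j$ be the number of cuts whose first bead is in $R_j$, and let $f_*$ be the number of cuts inside $R_*$. By Lemma~\ref{lem:forced} we have $f_j \geq 0$, and since there are at most $M$ cuts,
\begin{equation}\label{eq:budget}
f_*+\sum_{j=3}^{M} f_j \leq 2.
\end{equation}
A gate $j$ is {\em faulty} if $f_j>0$. Its {\em reference sign} $g_j$ is $(-1)^j$ times the sign of the first bead of $R_j$. If $j<M$ is not faulty, then $R_j$ and $R_{j+1}$ start with opposite signs, so $g_{j+1}=g_j$. We say that a set of beads {\em has sign} $\omega$ if all of its beads do, and that a node has sign $\omega$ if its block does.

\begin{lemma}\label{lem:gate}
Let $j$ be a gate of type $t$ that is not faulty, and let $g=g_j$. Let $h$ be the number of its input beads with sign $g$. Put $\tau=t$ if $g=+1$, and $\tau=t+1$ if $g=-1$. Then $j$ has sign $g$ if $h<\tau$, and sign $-g$ if $h>\tau$.
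\end{lemma}

\begin{proof}
Let $i$ be the number of positive input beads of $j$. Then $5-i$ of its own beads are positive and $2+i$ are negative, and there is exactly one cut inside $R_j$. If $R_j$ starts with a positive bead, the positive own beads come first, so the block is positive when $q_j<5-i$ and negative when $q_j>5-i$. If $R_j$ starts with a negative bead, the block is positive when $q_j>2+i$ and negative when $q_j<2+i$.

Now substitute the value of $q_j$. For $g=+1$ and either parity of $j$, the block is positive when $i<t$ and negative when $i>t$. Here $h=i$. For $g=-1$ and either parity of $j$, the block is negative when $i>3-t$ and positive when $i<3-t$. Here $h=4-i$, so these conditions read $h<t+1$ and $h>t+1$.
\end{proof}

Write $G_t(\cdot,\cdot,\cdot,\cdot)$ for a new gate of type $t$ with the indicated inputs. For nodes $x$ and $y$, define the gadgets
\[ \NOT(x)=G_1(x,x,x,x) \qquad \mbox{and} \qquad \OR(x,y)=G_1(A,A,B,C), \]
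where, with $\bar{x}=\NOT(x)$ and $\bar{y}=\NOT(y)$,
\[ A=G_0(x,x,y,y), \qquad B=G_1(x,x,y,y), \qquad C=\NOT(G_3(\bar{x},\bar{x},\bar{y},\bar{y})). \]

Let $\mathcal{C}$ be a Boolean circuit with one output, built from negations and binary disjunctions, and assign a distinct node to each of its inputs. The corresponding {\em module} applies $\NOT$ twice to each of these nodes, and feeds the results to a copy of $\mathcal{C}$ built from the two gadgets. The gates of a module will always be numbered consecutively, so if none of them is faulty, they have a common reference sign. In the block of each of its input nodes, the module has exactly four beads, and they are consecutive. We call them a {\em probe}. Distinct probes are disjoint.

We evaluate circuits on partially defined inputs by Kleene's three-valued rules. The negation of an undefined value is undefined. A disjunction is $1$ if one of its arguments is $1$, is $0$ if both are $0$, and is undefined otherwise.

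\begin{lemma}\label{lem:module}
Consider a module for $\mathcal{C}$ that has no faulty gates and has reference sign $g$. Set an input of $\mathcal{C}$ to $1$ if its probe has sign $g$, set it to $0$ if its probe has sign $-g$, and leave it undefined otherwise. If $\mathcal{C}$ evaluates to $1$, then the output node of the module has sign $g$. If $\mathcal{C}$ evaluates to $0$, then this node has sign $-g$.
\end{lemma}

\begin{proof}
Call the signs $g$ and $-g$ the values $1$ and $0$. It suffices to check the two gadgets, using Lemma~\ref{lem:gate}. A $\NOT$ gate has $\tau \in \{1,2\}$, so it has value $1$ if its four input beads have value $0$, and value $0$ if they have value $1$.

Consider $\OR(x,y)$. If $x$ or $y$ has value $1$, then $h \geq 2$ at $A$ and $B$, and $h \leq 2$ at the gate of type $3$. If both have value $0$, then $h=0$ at $A$ and $B$, and $h=4$ at the gate of type $3$. The consequences are listed below, where `?' means that nothing is claimed.
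\begin{center}
\begin{tabular}{c|c|ccc|cc|c}
inputs & $g$ & $A$ & $B$ & $C$ & $h$ at last gate & $\tau$ at last gate & output \\ \hline
$x=1$ or $y=1$ & $+1$ & $0$ & $0$ & $0$ & $0$ & $1$ & $1$ \\
$x=1$ or $y=1$ & $-1$ & $0$ & ? & $0$ & $\leq 1$ & $2$ & $1$ \\
$x=y=0$ & $+1$ & ? & $1$ & $1$ & $\geq 2$ & $1$ & $0$ \\
$x=y=0$ & $-1$ & $1$ & $1$ & ? & $\geq 3$ & $2$ & $0$
\end{tabular}
\end{center}
In every row the output is as required.
\end{proof}

A module is {\em sound} if it has no faulty gates and there is no cut inside any of its probes. For a sound module all inputs in Lemma~\ref{lem:module} are defined, so its output node has a sign.

\subsection{Extracting Digits}

For $x \in [-1,1]$, define
\[ d(x)=\begin{cases} -1 & x<-\frac13, \\ 0 & |x| \leq \frac13, \\ 1 & x>\frac13, \end{cases}
\qquad\qquad
Z(x)=\begin{cases} 3x+2 & x<-\frac13, \\ -3x & |x| \leq \frac13, \\ 3x-2 & x>\frac13, \end{cases} \]
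and let $T(x)=\max(-1,\min(1,2Z(x)))$. The map $T$ is odd and $6$-Lipschitz. It equals $+1$ within distance $\frac16$ of the points $-\frac13$ and $1$, and it equals $-1$ within distance $\frac16$ of the points $-1$ and $\frac13$.

Let $D$ of the empty sequence be $0$, and for $a=(a_1,\ldots,a_N) \in [-1,1]^N$, put
\[ D(a)=d(a_1) \cdot 3^{N-1}+(2|d(a_1)|-1) \cdot D(a_2,\ldots,a_N). \]
By induction, $D(a)$ is an integer with $|D(a)| \leq H_N$, and $D(-a)=-D(a)$.

\begin{lemma}\label{lem:digits}
Let $z \in [-1,1]^N$ satisfy $|z_{k+1}-T(z_k)| \leq \frac16$ for all $k<N$. Let $a,a' \in [-1,1]^N$ be within $\ell_\infty$-distance $\frac16$ of $z$.
\begin{enumerate}
\item If $|z_1-\omega| \leq \frac16$ for some $\omega \in \{+1,-1\}$, then $D(a)=\omega \cdot H_N$.
\item It holds that $|D(a)-D(a')| \leq 1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For the first item, $|z_k-\omega| \leq \frac16$ implies $T(z_k)=\omega$, so this inequality propagates to all $k$. Then $|a_k-\omega| \leq \frac13$ and $d(a_k)=\omega$ for all $k$, which gives $D(a)=\omega \cdot H_N$.

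For the second item, use induction on $N$, the case $N=0$ being trivial. If $d(a_1)=d(a'_1)$, the induction hypothesis applies to the remaining coordinates. Otherwise, as $|a_1-a'_1| \leq \frac13$, we may assume that $d(a_1)=0$ and $d(a'_1)=\omega \in \{+1,-1\}$. The point $\omega/3$ lies between $a_1$ and $a'_1$, and thus within distance $\frac16$ of $z_1$. Hence $T(z_1)=-\omega$. By the first item (trivially if $N=1$),
\[ D(a_2,\ldots,a_N)=D(a'_2,\ldots,a'_N)=-\omega \cdot H_{N-1}. \]
So $D(a)=\omega \cdot H_{N-1}$ and $D(a')=\omega \cdot (3^{N-1}-H_{N-1})=\omega \cdot (H_{N-1}+1)$.
\end{proof}

\subsection{From \textsc{2D-Tucker} to \textsc{Ordered-Necklace}}

\begin{proof}[Proof of Theorem~\ref{thm:ONhard}]
Let $\lambda$ be an instance of $\Tucker$ as in~\eqref{eq:lambda}. Put $P=1000$ and $L=8N+3$. For each $\nu \in \{1,2\}$ and $k \in [N]$, the network will have a set $Q_{\nu,k}$ of $2P$ nodes, called a {\em register}. When a circuit averages bits, it treats $1$ as $+1$ and $0$ as $-1$. The network has the following components.
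\begin{enumerate}
\item {\em Sources.} These are the nodes of $Q_{1,1}$, followed by the nodes of $Q_{2,1}$.
\item {\em Amplifiers.} For every $\nu \in \{1,2\}$, $k \in [N-1]$, and $\ell \in [P]$, there are two modules, one for $\theta=\ell/P$ and one for $\theta=-\ell/P$. Each takes the nodes of $Q_{\nu,k}$ as inputs. Its circuit computes their average $a$, and outputs $1$ if and only if $T(a)>\theta$. The $2P$ output nodes obtained for $\nu$ and $k$ form the register $Q_{\nu,k+1}$.
\item {\em Evaluators.} For every $\nu \in \{1,2\}$, there are $L^2$ modules, called $\nu$-evaluators. Each takes the nodes of all registers as inputs. Its circuit computes the vectors $a^{(1)},a^{(2)} \in [-1,1]^N$ of the averages of the registers $Q_{1,k}$ and $Q_{2,k}$, and outputs $1$ if and only if $\lambda_\nu(D(a^{(1)}),D(a^{(2)}))=+1$.
\item {\em Voters.} For every $\nu \in \{1,2\}$, there are seven modules, called $\nu$-voters. Each takes as inputs the output nodes $e_{i,i'}$, $i,i' \in [L]$, of the $\nu$-evaluators. Its circuit is the formula $\bigvee_{i}\bigwedge_{i'} e_{i,i'}$, with the conjunctions expressed by De Morgan's law.
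\item {\em Tests.} The inputs of test $\nu$ are the output nodes of the seven $\nu$-voters.
\end{enumerate}
We number the voters first, then the evaluators, and then the amplifiers by decreasing $k$, placing the two modules of each pair in Item~2 next to each other. Within a module, every gate precedes its inputs. If needed to make $M$ odd, we put before all other gates one unused $\NOT$ gate that reads a source. The network and its necklace can be constructed in polynomial time.

Let $\sigma$ be a solution of the resulting instance. Let $c_{\nu,k}$ be the total number of cuts inside the individual blocks of the nodes of $Q_{\nu,k}$.

\begin{claim}\label{claim:few}
We have $c_{\nu,k} \leq 4$ for all $\nu$ and $k$. For $k<N$, at most $4$ of the amplifiers that read $Q_{\nu,k}$ are not sound. Fewer than $L$ evaluators are not sound.
\end{claim}

\begin{proof}
Fix $\nu$, and let $\varphi_k$ be the sum of $f_j$ over the gates of the amplifiers that read $Q_{\nu,k}$. A cut is inside at most one probe, so at most $c_{\nu,k}+\varphi_k$ of these amplifiers are not sound. The output block of a sound module has no cut inside it, and the block of any gate $j$ has at most $1+f_j$. Hence $c_{\nu,k+1} \leq c_{\nu,k}+2\varphi_k$. As $c_{\nu,1} \leq f_*$, induction and~\eqref{eq:budget} give
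\[ c_{\nu,k}+2\varphi_k \leq f_*+2(\varphi_1+\cdots+\varphi_k) \leq 4 \quad \mbox{for all } k<N. \]
This proves the first two assertions. There are $2N$ registers and at most two faulty gates, so at most $8N+2$ evaluators are not sound.
\end{proof}

Let $z_{\nu,k}$ be the average, over the nodes of $Q_{\nu,k}$, of the sign of the first bead in the block of the node. If a sound module reads $Q_{\nu,k}$, call the average $a$ of the signs of its probes in this register its {\em sample}. A probe can disagree with the first bead of its block only if there is a cut inside the block. So by Claim~\ref{claim:few},
\begin{equation}\label{eq:sample}
|a-z_{\nu,k}| \leq \frac{2 \cdot 4}{2P}=\frac{4}{P}.
\end{equation}
Note that if the module has reference sign $g$, then the average computed by its circuit in Lemma~\ref{lem:module} is $g \cdot a$.

\begin{claim}\label{claim:orbit}
For all $\nu$ and $k<N$, it holds that $|z_{\nu,k+1}-T(z_{\nu,k})| \leq \frac16$.
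\end{claim}

\begin{proof}
Put $y=T(z_{\nu,k})$. Consider a sound amplifier that reads $Q_{\nu,k}$, with threshold $\theta$, reference sign $g$, and sample $a$. Since $T$ is odd, its output has sign $g$ if $g \cdot T(a)>\theta$, and sign $-g$ otherwise. In particular, the output is positive if $T(a)>g\theta$ and negative if $T(a)<g\theta$. By~\eqref{eq:sample}, we have $|T(a)-y| \leq 24/P$.

Call $\ell \in [P]$ {\em good} if both amplifiers of the $\ell$th pair are sound and $\big|\ell-P \cdot |y|\big|>24$. At most $4+49=53$ indices are not good. The two amplifiers of a good pair are adjacent and have no faulty gates, so they have the same $g$, and their values of $g\theta$ are $\ell/P$ and $-\ell/P$ in some order. The average of their output signs is therefore equal to
\[ \beta_\ell=\begin{cases} \sgn(y) & \ell \leq P \cdot |y|, \\ 0 & \ell>P \cdot |y|. \end{cases} \]
For any other pair, the average of the signs of the first beads in its two output blocks differs from $\beta_\ell$ by at most $2$. Since $\sum_{\ell \in [P]}\beta_\ell$ is within $1$ of $P \cdot y$, we get $|z_{\nu,k+1}-y| \leq (1+2 \cdot 53)/P<\frac16$.
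\end{proof}

For a sound evaluator, let $a^{(1)}$ and $a^{(2)}$ be its vectors of samples, and call $p=(D(a^{(1)}),D(a^{(2)}))$ its {\em point}. By Claim~\ref{claim:orbit}, inequality~\eqref{eq:sample}, and Lemma~\ref{lem:digits}, the points of any two sound evaluators are at $\ell_\infty$-distance at most $1$.

\begin{claim}\label{claim:gamma}
There is a sign $\gamma$, computable from $\sigma$ in polynomial time, such that for both values of $\nu$, the output of every sound $\nu$-evaluator with point $p$ has sign $\gamma \cdot \lambda_\nu(\gamma p)$.
\end{claim}

\begin{proof}
As $D$ is odd, Lemma~\ref{lem:module} shows that the output has sign $g \cdot \lambda_\nu(gp)$, where $g$ is the reference sign of the evaluator. If the network has no faulty gate, then all reference signs are equal, and we let $\gamma$ be their value. Otherwise, $f_* \leq 1$ by~\eqref{eq:budget}. Then one of the two segments of $R_*$ that correspond to $Q_{1,1}$ and $Q_{2,1}$ has no cut inside it, so $z_{1,1}$ or $z_{2,1}$ belongs to $\{+1,-1\}$. By the first item of Lemma~\ref{lem:digits}, the point $p$ lies on the boundary of the grid. Hence $g \cdot \lambda_\nu(gp)=\lambda_\nu(p)$, and we take $\gamma=+1$.
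\end{proof}

Let $\Pi$ be the set of all $\gamma p$, where $p$ is the point of a sound evaluator. This set can be computed in polynomial time, and its points are pairwise at distance at most $1$. We show that two of them have opposite labels, and thus form a solution for $\lambda$.

Suppose not. A subset of $\{+1,-1\}^2$ with no two opposite elements is constant in one of the coordinates. So some $\lambda_\nu$ is constant on $\Pi$, and by Claim~\ref{claim:gamma}, the outputs of all sound $\nu$-evaluators have the same sign $\omega$. Consider a $\nu$-voter with no faulty gates, and apply Lemma~\ref{lem:module} to it. By Claim~\ref{claim:few}, all but at most $L-1$ entries of its $L \times L$ array of inputs are defined and equal to the bit that represents $\omega$. If this bit is $1$, then some row consists only of ones. If it is $0$, then every row contains a zero. In both cases the formula evaluates to this bit, so the output of the voter has sign $\omega$.

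At least five of the seven $\nu$-voters have no faulty gates, so at least five beads of color $\nu$ have sign $\omega$. But $\sigma$ is balanced, so this color has three positive and four negative beads. This contradiction shows that the reduction is correct, and the theorem follows from Theorem~\ref{thm:Tucker}.
\end{proof}

\section{The Cycle plus Triangles Problem}\label{sec:PPAD}

In this section we prove Theorem~\ref{thm:PPAD}, and then collect our results.

\subsection{Membership in $\PPAD$}

We use the following special case of a result of Etessami and Yannakakis. All Lipschitz constants below refer to the $\ell_\infty$ norm.

\begin{theorem}[{\cite[Proposition~2.2]{EY10}}]\label{thm:EY}
Suppose that every instance $I$ of a problem defines a map $\Psi_I:[0,1]^m \to [0,1]^m$, where $m \leq \mathrm{poly}(|I|)$, with Lipschitz constant at most $2^{\mathrm{poly}(|I|)}$. Suppose also that for rational $p$, the point $\Psi_I(p)$ is rational and is computable from $I$ and $p$ in polynomial time. Then the problem of finding, given $I$ and a rational $\eps>0$ in binary, a rational $p$ with $\|\Psi_I(p)-p\|_\infty \leq \eps$ lies in $\PPAD$.
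\end{theorem}

Consider an instance of $\FISC_{\leq 4}$ on a cycle $G$. Parts of size at most $2$ impose no constraint, and each of the other parts needs one vertex. Let $m$ be the number of the latter parts, and assume that $m \geq 1$. Choose two vertices from one of them and three vertices from each of the others. Denote the chosen sets by $W_1,\ldots,W_m$ and their union by $W$, and put $n=|W|$. It suffices to find an independent set that meets every $W_i$. The graph $G[W]$ is a disjoint union of paths, and any $j$ of the sets $W_i$ contain together at least $3j-2$ vertices.

We first describe a continuous way to add weight to a weighted independent set. For $X \subseteq W$, $y \in \R_{\geq 0}^W$, and $t \geq 0$, define a vector $\Delta_X(y,t) \in \R^W$ recursively. Let $\Delta_\emptyset(y,t)=0$. For $X \neq \emptyset$, let $u$ be the first vertex of $X$, in some fixed order, that has at most one neighbor in $X$. Write $e_u$ for the corresponding unit vector.
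\begin{itemize}
\item If $u$ has no neighbor in $X$, put $\Delta_X(y,t)=t \cdot e_u$.
\item Otherwise, let $v$ be its neighbor in $X$, and let $X'$ be obtained from $X$ by removing $v$ and the neighbors of $v$. With $r=\min(t,y_v)$, put
\[ \Delta_X(y,t)=(t-r) \cdot e_u-r \cdot e_v+\Delta_{X'}(y,2r). \]
\end{itemize}
By induction on $|X|$, the vector $\Delta_X(y,t)$ is supported on $X$, depends only on $t$ and on the restriction of $y$ to $X$, and vanishes for $t=0$. The same induction shows that it is $2^{|X|}$-Lipschitz in $(y,t)$.

\begin{lemma}\label{lem:push}
Let $k \geq 0$ and $|X| \geq 3k+1$. Suppose that the support of $y \in \R_{\geq 0}^W$ is an independent subset of $X$ of size at most $k$. Then for every $t \geq 0$, the vector $y+\Delta_X(y,t)$ is nonnegative, its support is an independent subset of $X$ of size at most $k+1$, and the sum of its entries exceeds that of $y$ by $t$.
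\end{lemma}

\begin{proof}
We use induction on $k$. If $u$ has no neighbor in the support of $y$, which is always the case for $k=0$, then $\Delta_X(y,t)=t \cdot e_u$ and the assertion is clear. Otherwise $y_v>0$. By independence, $y=y_v \cdot e_v+y'$, where $y'$ is supported on at most $k-1$ vertices of $X'$. Then
\[ y+\Delta_X(y,t)=(t-r) \cdot e_u+(y_v-r) \cdot e_v+\big(y'+\Delta_{X'}(y',2r)\big). \]
Since $|X'| \geq |X|-3 \geq 3(k-1)+1$, the induction hypothesis applies to the last term. The coefficients of $e_u$ and $e_v$ are nonnegative, and at least one of them is zero. Neither $u$ nor $v$ has a neighbor in $X'$. So the support is independent and has size at most $k+1$. The sum of the entries grows by $(t-r)-r+2r=t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:PPAD}]
For $p \in [0,1]^m$, choose a permutation $\pi$ with $p_{\pi(1)} \geq \cdots \geq p_{\pi(m)}$. For $j \in [m]$, put
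\[ X_j=W_{\pi(1)} \cup \cdots \cup W_{\pi(j)} \qquad \mbox{and} \qquad t_j=p_{\pi(j)}-p_{\pi(j+1)}, \]
where $p_{\pi(m+1)}=0$. Starting from $y^0=0$, let
\[ y^j=y^{j-1}+\Delta_{X_j}(y^{j-1},t_j). \]
Since $|X_j| \geq 3(j-1)+1$, Lemma~\ref{lem:push} shows inductively that $y^j$ is nonnegative and is supported on an independent subset of $X_j$ of size at most $j$. Put $f(p)=y^m$, and let $\mu_i(p)$ be the sum of the entries of $f(p)$ on $W_i$.

A step with $t_j=0$ changes nothing. In a step with $t_j>0$, the set $X_j$ is the union of the sets $W_i$ with $p_i \geq p_{\pi(j)}>0$. Hence $f(p)$ does not depend on the choice of $\pi$, and $\mu_i(p)=0$ whenever $p_i=0$. By Lemma~\ref{lem:push}, we also have
\[ \sum_{i=1}^m \mu_i(p)=\sum_{j=1}^m t_j=\max_i p_i. \]
On the closed convex set of the vectors $p$ that are sorted by a fixed $\pi$, the map $f$ is Lipschitz with constant $2(1+2^n)^m$. Finitely many such sets cover the cube, so the same constant works on the whole cube. Thus each $\mu_i$ is $\Lambda$-Lipschitz for $\Lambda=2^{(n+1)m+3}$. Evaluating $f$ takes $O(nm)$ additions, subtractions, doublings, and minima after sorting, so it can be done in polynomial time.

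Define $\Psi:[0,1]^m \to [0,1]^m$ by
\[ \Psi(p)_i=\max\Big(0,~\min\Big(1,~p_i+\tfrac{1}{2m}-\mu_i(p)\Big)\Big), \]
and put $\eps=1/(8m\Lambda)$. By Theorem~\ref{thm:EY}, it suffices to show that if $\|\Psi(p)-p\|_\infty \leq \eps$, then $\mu_i(p)>0$ for all $i$. Indeed, the support of $f(p)$ is then an independent set that meets every $W_i$.

Suppose that $\mu_i(p)=0$ for some $i$. Then $\Psi(p)_i-p_i=\min(1-p_i,\frac{1}{2m})$, which forces $p_i \geq 1-\eps \geq \frac34$. So some $j$ satisfies $\mu_j(p) \geq \frac{3}{4m}$. For this $j$ we have $p_j-\Psi(p)_j \geq \min(p_j,\frac{1}{4m})$, which forces $p_j \leq \eps$. Since $\mu_j$ vanishes when the $j$th coordinate is zero, we get $\mu_j(p) \leq \Lambda\eps=\frac{1}{8m}$, a contradiction.
\end{proof}

\subsection{Putting It All Together}

By Theorems~\ref{thm:ONhard} and~\ref{thm:ON2FISC}, the $\FISC_s$ problem is $\PPA$-hard for every odd $s \geq 15$. The unrestricted $\FISC$ problem lies in $\PPA$~\cite{Haviv22}, so Theorem~\ref{thm:main} follows.

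For Theorem~\ref{thm:approx}, let $\eps \in [0,\frac{1}{30})$. Then $(\frac12-\eps) \cdot 15-1>6$, so on parts of size $15$, an independent set that satisfies~\eqref{eq:approx} has at least $7$ vertices in every part and solves $\FISC_{15}$. An instance of $\FISC_{15}$ has $15m$ vertices, so it also meets the parity condition of $\eps$-$\FSplitC$. Both approximate problems are therefore $\PPA$-hard on such instances. They lie in $\PPA$ because their versions with $\eps=0$ do~\cite{Haviv22}.

\end{document}
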